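# One Spin-Four Current Generates the Higher Spin Algebra of the Quantum WZNW Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher spin Noether currents of the classical WZNW model are known to close after an infinite family of nonlinear currents is adjoined. We determine the closure in the quantum theory. For every simple Lie algebra $\mathfrak g$ and every complex level, apart from fifteen pairs, the single current $:\!\partial J^a\partial J^a\!:$ generates under operator products all local fields invariant under $\mathrm{Aut}\,\mathfrak g$. The exceptions occur in Deligne's series at the levels $1$ and $-h^\vee/6-1$. There a bilinear of spin six must be added, and for $E_8$ at level one also a bilinear of spin eight. As a consequence, the stress-energy tensor and any one Noether current of spin at least four generate all these fields, for all but finitely many levels.

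## 1. Introduction

Witten's non-abelian bosonization [1] identifies the Kac–Moody and Virasoro currents of free fermions with those of a WZNW model. Zaikov [2] studied this correspondence at higher spin in the classical theory. The fermionic bilinears form a linear algebra, but he found that their bosonic counterparts

$$V^n=\mathrm{tr}(\partial g^{-1}\partial^{n+1}g)\tag{1.1}$$

do not close. He obtained a closed singlet algebra by adjoining all the currents

$$V^{n_1,\dots,n_l}=\mathrm{tr}(U^{n_1}\cdots U^{n_l}),\qquad U^n=g^{-1}\partial^n g .\tag{1.2}$$

This bounds the closure from above. It leaves open which of the currents (1.2) are forced, how many currents are needed to produce them, and what happens after quantization.

The quantum singlets form the Casimir algebra [3,4], whose generators were studied in examples in [5,6]. Linshaw [7] proved that the invariants of a reductive group in an affine vertex algebra are strongly finitely generated outside an unspecified, at most countable, set of levels. For free bosons with orthogonal symmetry he showed that two fields, of spins two and four, generate under operator products [8, Lemma 4.2]. The bilinears used below are Casimir vectors in the sense of Matsuo [9]. Tuite [10] and Maruoka, Matsuo and Shimakura [11] found Deligne's series at level one by requiring the one of spin four to be a Virasoro descendant.

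Here we solve the generation problem at every level. Let $\mathfrak g$ be a complex simple Lie algebra of dimension $D$ and dual Coxeter number $h$. Let $\Gamma=\mathrm{Aut}\,\mathfrak g$, and let $\mathcal V$ be the universal affine vertex algebra at level $k\in\mathbb C$. A set of fields *generates* the smallest space that contains it and the identity and is closed under all coefficients of operator products. This is weaker than strong generation, which allows only derivatives and normally ordered products. The *bilinears* are the fields $:\!\partial^mJ^a\partial^nJ^a\!:$, and *Deligne's series* is $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$.

**Theorem.**

*i) Unless $(\mathfrak g,k)$ is listed in ii), the field $W=\,:\!\partial J^a\partial J^a\!:$ generates $\mathcal V^\Gamma$. The levels $0$ and $-h$ are included.*

*ii) The field $W$ fails to generate $\mathcal V^\Gamma$ when $\mathfrak g$ is in Deligne's series and either $k=-h/6-1$, or $k=1$ and $\mathfrak g\ne A_1$. The least $s$ such that the bilinears of spin at most $s$ generate $\mathcal V^\Gamma$ is then $8$ for $E_8$ at $k=1$, and $6$ in the other fourteen cases.*

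*iii) Fix $n\ge2$, a nontrivial representation for the trace in (1.1), and an ordering of the factors. For all but finitely many $k$, the Sugawara tensor $T$ and $V^n$ generate an algebra containing $\mathcal V^\Gamma$.*

Generation passes to the simple quotient $\mathcal L$ of $\mathcal V$. For $so(N)$ with $N\ge5$, $N\neq8$, the algebra $\mathcal V^\Gamma$ is the quantization of the whole algebra (1.2).

Section 2 shows that the bilinears of spin at most eight always suffice. Section 3 decides when the spins six and eight can be removed, which proves *i)* and *ii)*. Section 4 returns to the currents (1.1) and proves *iii)*. The mode computations are collected in the Appendix.

## 2. Bilinear Currents

### 2.1. Notation

The modes satisfy

$$[x_m,y_n]=[x,y]_{m+n}+km(x,y)\delta_{m+n,0},\qquad \mathrm{tr}(\mathrm{ad}\,x\;\mathrm{ad}\,y)=2h(x,y).$$

Repeated letters $e,e'$ are summed over an orthonormal basis of $\mathfrak g$. We identify fields with states and omit the vacuum on the right. The operator $a_{(n)}$ is the coefficient of $z^{-n-1}$ in $a(z)$. The *degree* of a state is its Poincaré–Birkhoff–Witt degree, and *invariant* means $\Gamma$-invariant. Put

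$$B_{mn}=e_{-m}e_{-n},\qquad S=B_{11},\qquad W=B_{22},\qquad C=e_{-3}\,e'_{-2}\,[e,e']_{-1}.$$

Modulo derivatives there is one bilinear of each even spin and none of odd spin. Let $\mathcal A_s$ be the algebra generated by the bilinears of spin at most $s$. From $x_1W=2e_{-2}[x,e]_{-1}+2hx_{-3}$ we get

$$W_{(5)}W=4e_1e_1W=-16h\,S.$$

Hence $W$ alone generates $\mathcal A_4$ at every level.

### 2.2. The Bilinears Generate All Invariants

Let $\mathcal A=\bigcup_s\mathcal A_s$. Call a tensor $t\in\mathfrak g^{\otimes n}$ *good* if the rational function

$$\phi\big(t_{a_1\dots a_n}J^{a_1}(z_1)\cdots J^{a_n}(z_n)\big)$$

vanishes for every homogeneous functional $\phi$ that annihilates $\mathcal A$. Scalars are good, and three operations preserve goodness.

- The factors may be permuted, by locality.
- The Lie bracket may be applied to two factors, since this is the residue at $z_i=z_j$.
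- The tensor may be multiplied by $e\otimes e$, since all coefficients of the expansion of $J^a(z)J^a(w)$ in $z-w$ are fields of $\mathcal A$.

We now use a theorem of Schrijver [12, Corollary 1.2]. If the stabilizer in $GL(D,\mathbb C)$ of a set of tensors is closed under Hermitian conjugation, then its invariant tensors are spanned by contractions of products of these tensors, their conjugates and the identity.

The group $\Gamma$ is the stabilizer of the metric and the structure constants, and both are real in a basis of the compact form. Its invariant tensors are therefore spanned by the tensors of trivalent graphs.

Every graph tensor is good. A component without external legs contributes a scalar. In any other component with vertices, choose a spanning tree and root it at an external leg. Represent every remaining edge or leg by a factor $e\otimes e$. Each vertex then applies one bracket in the direction of the root.

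Since $\Gamma$ is reductive, $\mathcal V^\Gamma$ is spanned by products of creation modes contracted with invariant tensors. Therefore

$$\mathcal A=\mathcal V^\Gamma .\tag{2.1}$$

### 2.3. Removal of the Spins Above Eight

Suppose that $\Delta\ge6$ is even and $\mathcal A_{\Delta-2}\ne\mathcal A_\Delta$, so that $B_{\Delta-1,1}\notin\mathcal A_{\Delta-2}$.

The Möbius generators $L_0,L_{\pm1}$ exist at every level. They preserve $\mathcal A_s$, because $L_1$ maps bilinears to bilinears. On invariants of spin $\Delta$, the projection onto quasi-primary states along derivatives is a polynomial in $L_{-1}L_1$. It changes $B_{\Delta-1,1}$ only by derivatives of bilinears. Hence $B_{\Delta-1,1}\notin\mathcal A_{\Delta-2}+\partial\mathcal V$.

There is consequently an invariant functional $\phi$, supported in spin $\Delta$, such that

$$\phi(\mathcal A_{\Delta-2}+\partial\mathcal V)=0,\qquad \phi(x_{n-\Delta}\,y_{-n})=b_n(x,y),\qquad b_n=(-1)^{n-1}\binom{\Delta-2}{n-1}.\tag{2.2}$$

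The values $b_n$ follow from translation invariance, which gives $\phi(J^a(z)J^a(w))=D(z-w)^{\Delta-2}$ after normalization. The rest of the proof determines when such a $\phi$ can exist.

Let $\Delta\ge10$. As in [10], we compare two expansions of a rational correlation function. Put

$$F(u,x,y)=\phi\big(:\!J^a(u+x)J^a(u)\!:\ :\!J^b(y)J^b(0)\!:\big),\qquad R=u(u+x)(u-y)(u+x-y).$$

The Taylor coefficient of $x^my^n$ in $F$ is $\phi(B_{m+1,1}(u)B_{n+1,1})$, which vanishes if $m,n\le\Delta-3$. Thus no polynomial multiple of $F$ contains a term $x^my^n$ with $m,n\le\Delta-3$.

For $k\ne0$ consider the polynomial $R^2F$. The double pole at $u=0$ gives

$$R^2F\big|_{u=0}=kD\,x^2y^2(x-y)^\Delta .$$

This contains $(xy)^{\Delta/2+2}$, although $\Delta/2+2\le\Delta-3$. We have a contradiction.

For $k=0$ the poles are simple, and $RF$ is a polynomial. Its value at $u=0$ is $\pm H(x,y,0)$, where

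$$H=\prod_{i<j}(z_i-z_j)\;\phi\big(f^{abc}J^a(z_1)J^b(z_2)J^c(z_3)\big).$$

The polynomial $H$ is symmetric, translation invariant and homogeneous of even degree $\Delta$. Hence $\eta(x)=H(x,1,0)$ satisfies $\eta(x)=\eta(1-x)$. The residue at $z_2=z_3$ shows that the coefficient of $x^\Delta$ in $\eta$ is $\pm2hD\ne0$.

By the vanishing above, $\eta$ contains no power $x^m$ with $3\le m\le\Delta-3$. So $\eta'''$, which has degree $\Delta-3$, is divisible by $x^{\Delta-5}(1-x)^{\Delta-5}$. This is impossible. Together with (2.1) we obtain

$$\mathcal A_8=\mathcal V^\Gamma\qquad\text{for all }\mathfrak g\text{ and }k.\tag{2.3}$$

## 3. The Spins Six and Eight

### 3.1. Invariant Tensors of Low Rank

On $\mathrm{Sym}^2\mathfrak g$ define

$$\Omega=\mathrm{ad}\,e\otimes\mathrm{ad}\,e,\qquad \Pi(x\otimes x)=(x,x)\,e\otimes e .$$

On the singlet $\Omega=-2h$ and $\Pi=D$, while $\Pi$ vanishes on its complement. We use Vogel's decomposition of this complement [13,14]. It is a sum of inequivalent irreducible $\Gamma$-modules, one for each of the following eigenvalues of $\Omega$.

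| $\mathfrak g$ | eigenvalues |
|---|---|
| $sl(N)$, $N\ge4$ | $2,\ -2,\ -N$ |
| $so(N)$, $N\ge7$, $N\ne8$ | $2,\ -4,\ 4-N$ |
| $sp(2N)$, $N\ge2$ | $2,\ -1,\ -N-2$ |
| Deligne's series | $2,\ -2-h/3$ (only $2$ for $A_1$) |

Outside Deligne's series the minimal polynomial on the complement is therefore

$$\chi(\Omega)=\Omega^3+h\Omega^2+\sigma_2\Omega+\sigma_3,\qquad |\sigma_2|<h^2,\quad 0<|\sigma_3|<h^3.\tag{3.1}$$

Within Deligne's series,

$$D=\frac{2(5h-6)(h+1)}{h+6},\qquad D-3=\frac{5(2h+3)(h-2)}{h+6}.\tag{3.2}$$

In all cases $1,\Omega,\Omega^2,\Pi$ span the invariant operators. We identify such an operator $t$ with the biquadratic form $t(x,y)=(x\otimes x,\;t\,(y\otimes y))$. With $X=\mathrm{ad}\,x$ and $Y=\mathrm{ad}\,y$,

$$\Omega(x,y)=([x,y],[x,y]),\qquad \Omega^2(x,y)=\mathrm{tr}\,X^2Y^2 .$$

The total symmetrization of $\Omega$ is zero. That of $1$ or $\Pi$ is $(2+\Pi)/3$. Since $\mathrm{tr}\,XYXY=\mathrm{tr}\,X^2Y^2+h\,\Omega(x,y)$, that of $\Omega^2$ is

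$$\tau=\Omega^2+\tfrac h3\Omega,\qquad \tau(y,y)=\mathrm{tr}\,Y^4 .$$

The traces of $\Omega,\Omega^2,\Omega^3$ on $\mathfrak g\otimes\mathfrak g$ are $0,\,4h^2D,\,-2h^3D$. On $\Lambda^2\mathfrak g$ the operator $\Omega$ is $-h$ times the projector onto $\mathfrak g$. On $\mathrm{Sym}^2\mathfrak g$ this gives

$$\mathrm{tr}\,\Omega=hD,\qquad \mathrm{tr}\,\Omega^2=3h^2D,\qquad \mathrm{tr}\,\Omega^3=-h^3D,\qquad \mathrm{tr}\,\Omega\Pi=-2hD.\tag{3.3}$$

Three further facts are needed.

- The only invariant of rank three is $([x,y],z)$, since the $d$-tensor of $sl(N)$ is odd under $\Gamma$.
- Invariants in $\mathfrak g\otimes\mathrm{Sym}^3\mathfrak g$ are totally symmetric. Indeed, the complement of $\mathrm{Sym}^4\mathfrak g$ is $\Lambda^2(\mathrm{Sym}^2\mathfrak g)$, and all invariant operators on $\mathrm{Sym}^2\mathfrak g$ are symmetric.
- There is no invariant in $\mathfrak g\otimes\mathrm{Sym}^4\mathfrak g$. An equivariant polynomial map $\mathfrak g\to\mathfrak g$ preserves a Cartan subalgebra, on which some element of $\Gamma$ acts as $-1$. So the map is odd.

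### 3.2. Ward Identities

The modes of $:\!\partial^mJ^a\partial^mJ^a\!:$ have the form $\sum_r q(r):\!e_{-r-\delta}e_r\!:$, where $q$ is an even polynomial in $r+\delta/2$ of degree $2m$. Zero modes annihilate invariants. Hence $\mathcal A_s$ is preserved by

$$\sum_{r\ge1}q(r)\,e_{-r-\delta}\,e_r\tag{3.4}$$

whenever $q$ is even in $r+\delta/2$, has degree at most $s-2$, and vanishes at the integers $-\delta<r<0$. We use four of these operators.

| operator | preserves | $\delta$ | $q(r)$ | $q(1),q(2),\dots$ |
|---|---|---|---|---|
| $Q$ | $\mathcal A_4$ | $0$ | $r^2-1$ | $0,3,8,15,24$ |
| $Q'$ | $\mathcal A_4$ | $2$ | $(r+1)^2$ | $4,9,16$ |
| $\tilde Q$ | $\mathcal A_6$ | $2$ | $(r+1)^2((r+1)^2-4)/3$ | $0,15,64,175,384$ |
| $\tilde Q'$ | $\mathcal A_6$ | $4$ | $(r+2)^2((r+2)^2-1)/24$ | $3,10,25$ |

Let $\phi$ satisfy (2.2) with $\Delta=6$ or $8$. Define numbers $\gamma,\gamma'$, an invariant operator $\Phi$ and a totally symmetric tensor $p$ by

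$$\begin{aligned}
\phi(x_{3-\Delta}y_{-2}z_{-1})&=\gamma\,([x,y],z),&\qquad \phi(x_{4-\Delta}y_{-3}z_{-1})&=\gamma'([x,y],z),\\
\phi(x_{4-\Delta}x_{-2}y_{-1}^2)&=\Phi(x,y),& \phi(x_{3-\Delta}y_{-1}^3)&=p(x,y,y,y).
\end{aligned}$$

We regard $p$ also as an operator on $\mathrm{Sym}^2\mathfrak g$. A subscript $0$ denotes the eigenvalue on the singlet, and we put $\kappa=\mathrm{tr}(\Omega\Phi)/D$.

Applying $\phi$ to the derivatives of $x_{4-\Delta}y_{-2}z_{-1}$ and $y_{4-\Delta}y_{-1}^3$ gives

$$(\Delta-4)\gamma+2\gamma'+\tfrac12b_4=0,\qquad 3\,\Phi(y,y)=-(\Delta-4)\,p(y,y,y,y).\tag{3.5}$$

For states $v$ of spin six, the values $\phi(e_{6-\Delta-r}\,e_rv)$ are computed in the Appendix.

**Table 1.**

| $v$ | $r=2$ | $r=3$ | $r=4$ | $r=5$ |
|---|---|---|---|---|
| $B_{51}/D$ | $2h\gamma'$ | $2h\gamma$ | $hb_2$ | $5k+2h$ |
| $B_{42}/D$ | $(2k+h)b_4$ | $2h(b_3-\gamma)$ | $(4k+2h)b_2$ | $2h$ |
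| $C/D$ | $-\kappa+4hk\gamma'-\frac12h^2b_4$ | $-2h(3k+2h)\gamma-2hkb_3$ | $h(2k-h)b_2$ | $-2h(2k+h)$ |
| $x_{-2}^2y_{-1}^2$ | $(4k+4h+\Omega)\Phi$ | $-\Omega p+4k\gamma\Omega-(\gamma+\frac13b_3)\Omega^2$ | $0$ | $\Omega^2-2k\Omega$ |

The Appendix also shows that the quartic forms $\phi(e_{4-\Delta-r}\,e_r\,y_{-1}^4)$, for $r=1,2,3$, are respectively

$$4(k+h)p+(b_3-2\gamma)\tau,\qquad -b_2\,\tau,\qquad \tau .\tag{3.6}$$

### 3.3. Spin Six

Let $E$ be the space of invariants of spin six and degree at most four. We first prove that, at every level,

$$\mathcal A_4\text{ contains all invariants of spin four},\qquad E=(E\cap\mathcal A_4)+\mathbb C B_{51}.\tag{3.7}$$

Let $K(t)$, $M(t)$ and $P(t)$ be the contractions of a tensor $t$ with modes of orders $(-2,-2,-1,-1)$, $(-3,-1,-1,-1)$ and $(-1,-1,-1,-1)$. In $M$ and $P$ the tensor is totally symmetric. By Section 3.1, $E$ is spanned by bilinears, $C$, and states $K(t)$, $M(t)$. The operator $Q$ raises the degree by at most one, and there are no invariants of spin six and degree five. So $Q$ preserves $E$.

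Write $E'=(E\cap\mathcal A_4)+\mathbb CB_{51}$, and let $\simeq$ mean equality up to terms of lower degree. The Appendix gives

$$\begin{gathered}Q(B_{42}+4B_{51})\simeq-12C,\qquad QC\simeq-3K(\Omega),\\ QK(\Omega)\simeq3K(\Omega^2)+12(k+h)K(\Omega)-8M(\tau).\end{gathered}\tag{3.8}$$

Since $B_{42}+4B_{51}=\partial B_{41}\in\mathcal A_4$, the space $E'$ contains all elements of $E$ of degree at most three. In particular it contains $QB_{51}$, so $Q$ preserves $E'$. Hence $K(\Omega)$ and $QK(\Omega)$ lie in $E'$.

Next, $L_1^2E'\subset\mathcal A_4$, and

$$L_1^2\,QK(\Omega)\simeq(3\cdot8-8\cdot6)\,P(\tau)=-24P(\tau).$$

Thus $P(\tau)\in\mathcal A_4$. Together with $S_{(-1)}S$ and the bilinears it spans the invariants of spin four.

Adding $\partial^2P(\tau)\simeq12K(\tau)+8M(\tau)$ to $QK(\Omega)$ shows that $K(\Omega^2)\in E'$, and then $M(\tau)\in E'$. The remaining leading terms are supplied by $S_{(-1)}W$, $(\partial S)_{(-1)}\partial S$ and $\partial^2(S_{(-1)}S)$. This proves (3.7).

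Now suppose that $\phi$ exists for $\Delta=6$. Then $(b_2,b_3,b_4)=(-4,6,-4)$ and $\gamma'=1-\gamma$. By (3.7), $\phi\circ Q=\lambda\phi$ on $E$ for some number $\lambda$. By invariance this holds on all states of degree at most four.

The first two rows of Table 1 give

$$\lambda=10h\gamma+120k-6h,\qquad -4\lambda=-16h\gamma-264k+12h.$$

Hence $\gamma=\frac12-9k/h$ and $\lambda=30k-h$. Since $\phi(C)=-2hD\gamma$, the third row gives $3\kappa=18h^2-300hk-34h^2\gamma$. Also $\phi$ annihilates

$$W_{(-1)}S=K(\Pi)-32(k+h)B_{51}.$$

Therefore

$$\kappa=\tfrac13h(6k+h),\qquad \Phi_0=32(k+h).\tag{3.9}$$

The fourth row gives

$$(18k-13h-3\Omega)\Phi=-8\Omega p+8(1-\gamma)\Omega^2+16k(2\gamma-3)\Omega .\tag{3.10}$$

Finally $\phi(Q'y_{-1}^4)=0$ by (3.7). By (3.6) this reads $16(k+h)p+(76-8\gamma)\tau=0$, that is,

$$(k+h)(2h\,p+9\tau)=0.\tag{3.11}$$

For $k\ne-h$ we conclude that $p=-9\tau/(2h)$. In Deligne's series this holds at $k=-h$ too. There $p$ is a multiple of $\tau$, and (3.9), (3.10) on the singlet give $p_0=-15h$, while $\tau_0=10h^2/3$.

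In these cases (3.10) becomes

$$(18k-13h-3\Omega)\Phi=\frac4h\,\Omega(\Omega-2k)(9\Omega+36k+4h).\tag{3.12}$$

By (3.5), $\Phi(y,y)=\frac3h\mathrm{tr}\,Y^4$. So we may write

$$\Phi=a_2\Omega^2+a_1\Omega+a_0(1-\Pi)\tag{3.13}$$

with $a_2=3/h$. For any operator of the form (3.13), the traces (3.3) give

$$\kappa/h=3(a_0+ha_1)-h^2a_2,\qquad \Phi_0=4h^2a_2-2(a_0+ha_1)+(3-D)a_0 .\tag{3.14}$$

Thus (3.9) is equivalent to

$$a_0+ha_1=\tfrac19(6k+10h),\qquad (3-D)a_0=\tfrac{100}9(3k+2h).\tag{3.15}$$

*Outside Deligne's series, $k\ne-h$.* Off the singlet, the difference of the two sides of (3.12) is a cubic polynomial in $\Omega$. It must equal $-45\chi/h$. The coefficient of $\Omega^2$ gives $3ha_1=-18k-10h$, so $a_0=\frac{20}9(3k+2h)$. The second equation (3.15) now reads $(D+2)a_0=0$. Hence $a_0=0$, and the constant term gives $\sigma_3=0$. This contradicts (3.1).

*Deligne's series.* For $A_1$ we have $D=3$, and (3.15) forces $k=-4/3=-h/6-1$. For the other members, (3.2) and (3.15) determine the eigenvalue of $\Phi$ at $\Omega=2$:

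$$4a_2+2a_1+a_0=\frac{4(1-k)(h+9)}{h(2h+3)} .$$

Substitution in (3.12) gives

$$0=(1-k)\big[(18k-13h-6)(h+9)-4(2h+3)(36k+4h+18)\big]=45(h+1)(k-1)(6k+h+6).$$

So $k=1$ or $k=-h/6-1$.

*Outside Deligne's series, $k=-h$.* Measure $k,\Omega,\Phi,p$ in units of $h$, and write $\Phi=a_2\Omega^2+a_1\Omega+a_0+a_3\Pi$. By (3.5), $p=-(a_0+a_3)-\frac32a_2\tau$ off the singlet. Then (3.10) is a cubic relation, which must be proportional to $\chi$. This gives

$$3a_1=68-20a_2,\qquad 31a_1+11a_0+8a_3=256+15\sigma_2a_2,\qquad 31a_0=15\sigma_3a_2 .$$

The value $\kappa=-5/3$ gives $2a_3=a_0-21a_2+209/3$. Elimination yields

$$\big(872+45\sigma_2-\tfrac{675}{31}\sigma_3\big)\,a_2=2176 .$$

By (3.1), $2<a_2<3$. It follows that $|a_0|<2$, $a_1<10$ and $a_3>2$. As $D\ge10$,

$$\Phi_0=4a_2-2a_1+a_0+Da_3>0,$$

which contradicts (3.9).

Hence $\mathcal A_4=\mathcal A_6$ outside the fifteen pairs listed in *ii)*.

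### 3.4. Spin Eight

Suppose that $\phi$ exists for $\Delta=8$. Now $(b_2,b_3,b_4)=(-6,15,-20)$ and $\gamma'=5-2\gamma$. By (3.7), $E\subset\mathcal A_6$. So $\phi\circ\tilde Q$ vanishes on the states in Table 1, and $\phi(\tilde Q'y_{-1}^4)=0$.

The first two rows give

$$17h\gamma=33h-480k,\qquad 4h\gamma=9h-150k.$$

Hence $h=30k$ and $\gamma=1$. The third row gives $15\kappa=176h^2-5760hk$, so $\kappa=-32hk$. From (3.6) we get $372k\,p+124\tau=0$, so $p=-\tau/(3k)$. The fourth row then gives

$$15(124k+\Omega)\Phi=64\,\Omega p+512k\,\Omega=-\frac{64}{3k}\,\Omega(\Omega-2k)(\Omega+12k).\tag{3.16}$$

On the singlet this yields $\Phi_0=3968k$. By (3.5), $\Phi$ has the form (3.13) with $a_2=4/(9k)$. Equations (3.14) become

$$a_0+ha_1=\tfrac{368}3k,\qquad (3-D)a_0=\tfrac{7840}3k.\tag{3.17}$$

Outside Deligne's series, the difference of the two sides of (3.16) equals $28\chi/k$ off the singlet. The coefficient of $\Omega^2$ gives $a_1=-40/3$. Then $a_0=1568k/3$, and (3.17) gives $D=-2$, which is absurd.

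In Deligne's series, (3.17) excludes $A_1$. For the other members, (3.2) and (3.17) give the eigenvalue of $\Phi$ at $\Omega=2$ as

$$4a_2+2a_1+a_0=\frac{16(30-h)(h+5)}{15h(2h+3)} .$$

If $h<30$ this is positive. But then $0<k<1$, and the right side of (3.16) is negative at $\Omega=2$. So $h=30$ and $k=1$.

Hence $\mathcal A_6=\mathcal A_8$ except possibly for $E_8$ at level one. With (2.3) and Section 3.3 this proves *i)* and the upper bounds in *ii)*.

### 3.5. The Fifteen Exceptions

Let $(\mathfrak g,k)$ be one of the fifteen pairs. By (3.2), the central charge $c=kD/(k+h)$ is $(10h-12)/(h+6)$ at $k=1$, and $-2h-2$ at $k=-h/6-1$.

The invariants of spin four are spanned by $L_{-4}$, $L_{-2}^2$ and $B_{31}$. Their Gram matrix for the invariant bilinear form is

$$\begin{pmatrix}5c&3c&3kD\\3c&c(c+8)/2&3kD\\3kD&3kD&(3k+2h)kD\end{pmatrix}.$$

The component of $B_{31}$ orthogonal to the first two states has norm

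$$kD\,\frac{c(6k+h)+12k-10h}{5c+22},$$

which vanishes at both levels. This component therefore lies in the radical of the form, and is zero in $\mathcal L$. For $k=1$ this is known from [10,11].

Thus $\mathcal A_4$ maps into the Virasoro subalgebra of $\mathcal L$. For $E_8$ at level one the same is true of $\mathcal A_6$, because the first Virasoro primary singlet above the vacuum has spin eight [4].

It remains to show that $\mathcal L^\Gamma$ is larger than its Virasoro subalgebra. For a compact group acting on a simple vertex operator algebra, every multiplicity space is irreducible over the fixed-point algebra [15]. Apply this to the compact form of $\Gamma$.

If $\mathcal L^\Gamma$ were Virasoro, each multiplicity space would be an irreducible Virasoro module. Its dimension at spin $n$ would be at most the number of partitions of $n$. The dimensions of the distinct representations of $\Gamma$ occurring at spin $n$ have a sum bounded by a polynomial in $n$. We would get

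$$\log\dim\mathcal L_n\le(1+o(1))\,\pi\sqrt{2n/3}.$$

However, in rank at least two $\mathcal L$ contains two free bosons. For $A_1$ at $k=-4/3$ it contains a free boson and a commuting Virasoro algebra of central charge $-7$, whose universal vacuum module is simple. In both cases

$$\log\dim\mathcal L_n\ge(1-o(1))\,\pi\sqrt{4n/3}.$$

This contradiction completes the proof of *ii)*.

## 4. Higher Spin Currents of the WZNW Model

### 4.1. The Extended Algebra

Put $j=g^{-1}\partial g$. Then $U^n=(\partial+j)^n1$ equals $\partial^{n-1}j$ plus terms of higher degree. By triangularity, the currents (1.2) span all single traces of products of derivatives of $j$.

For $so(N)$ with $N\ge5$, $N\ne8$, the group $\Gamma$ is $O(N)$ acting by conjugation. Its polynomial invariants of several matrices are generated by traces [16]. Hence the normally ordered products of the symmetrically ordered currents (1.2) span $\mathcal V^\Gamma$. By *i)*, all of them are generated by $W$, at every level.

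**Observation:** Assertion *i)* is a quantum effect. The variational derivative of a classical singlet at a Cartan-valued current is Cartan-valued. So restriction to such currents turns the Poisson bracket of singlets into that of free bosons. Everything generated classically by the bilinears therefore restricts to an invariant of the full orthogonal group of the Cartan subalgebra. In particular no higher primitive Casimir is produced. In the quantum theory, for $k\ne1,-6$, the field $W$ produces even the Casimir of degree thirty of $E_8$.

### 4.2. A Single Noether Current

We prove *iii)* with the large level limit used in [7]. Let $G$ be the adjoint group. Put $\hbar=k^{-1/2}$ and $\alpha=\hbar J$, so that $\alpha$ becomes a free boson current at $\hbar=0$. In this subsection all states are formed with the modes of $\alpha$, and scalars lie in $\mathbb C(\hbar)$.

The field $j$ is proportional to $J/k=\hbar\alpha$, and $V^n=-\mathrm{tr}(j\,\partial^nj)$ up to terms of degree at least three. With any ordering, a suitable multiple of $V^n$ therefore equals $B_{n+1,1}+O(\hbar)$. Let $\mathcal B$ be the algebra generated by $T$ and $V^n$.

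The $G$-singlets of spin four form the space $\mathcal N\oplus\mathbb C(\hbar)W\oplus\mathcal H$. Here $\mathcal H$ consists of the traceless quartic Casimirs. The space $\mathcal N$ is spanned by $\partial^2S$, $S_{(-1)}S$ and the derivative of the cubic Casimir, if there is one.

The $\mathcal N$-component of an element of $\mathcal B$ lies in $\mathcal B$. Indeed, if the derivative of the cubic Casimir occurs, then $L_1$ produces that Casimir up to a multiple of $\partial S$.

Now apply $L_1^{n-2}$ to $V^n$, and use $L_1B_{m,1}=mB_{m-1,1}$ and $\partial^2S=4B_{31}+2W$. We find an element

$$Z=W+P\in\mathcal B,\qquad P\in\mathcal H,\quad P=O(\hbar^m),\quad m\ge1 .$$

At $\hbar=0$ we have $W_{(3)}W=-24W$ and $W_{(3)}\mathcal H=0$. For all $\hbar$, the state $W_{(3)}W$ has degree at most three, so it has no $\mathcal H$-component. Skew symmetry gives $P_{(3)}W\equiv W_{(3)}P$ modulo $\mathcal N$. Consequently

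$$Z_{(3)}Z\equiv\big(-24+O(\hbar)\big)W+P' \pmod{\mathcal N},\qquad P'\in\mathcal H,\quad P'=O(\hbar^{m+1}).$$

So $\mathcal B$ contains elements $W+P$ with $P$ of arbitrarily high order in $\hbar$. All these $P$ have the same class in the finite-dimensional space $\mathcal H/(\mathcal H\cap\mathcal B)$. The coordinates of this class are rational functions that vanish to all orders at $\hbar=0$. The class is therefore zero, and $W\in\mathcal B$.

The expression for $W$ involves finitely many rational coefficients. It specializes at all but finitely many levels, and *i)* now gives *iii)*.

In the simple quotient the generated algebra can be identified exactly. If a finite group acts on a simple vertex operator algebra, every subalgebra containing the fixed points is the fixed-point algebra of a subgroup [17]. Apply this to $\Gamma/G$ acting on $\mathcal L^G$, which is simple by [15]. For all but finitely many $k$, the fields $T$ and $V^n$ then generate precisely the fixed points of the stabilizer of $V^n$ in $\Gamma$.

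In the same way, for $sl(N)$ at a noncritical level not listed in *ii)*, the full Casimir algebra $\mathcal L^G$ is generated by $W$ and any nonzero singlet that is odd under charge conjugation.

## 5. Conclusions

For $so(N)$ with $N\ge5$, $N\ne8$, the singlet extension introduced in [2] is entirely forced after quantization. It is generated by one bilinear current of spin four, at every level. For a general simple Lie algebra the same current generates all $\mathrm{Aut}\,\mathfrak g$-invariant fields, with exactly fifteen exceptions. In each exception it becomes a Virasoro descendant in the simple quotient.

We have not determined the finite set of levels excluded in *iii)*, the algebra generated by the cubic current $V^1$ alone, or minimal sets of strong generators.

## Appendix A

Braces denote symmetrized products of modes of order $-1$. We use

$$[e,[e,x]]=2hx,\qquad [[e,x],[e,y]]=-h[x,y],\qquad e\otimes X^2e=-\Omega(x\otimes x),$$

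and the reordering formulas

$$w_{-1}y_{-1}=\{w,y\}+\tfrac12[w,y]_{-2},\qquad w_{-1}y_{-1}^2=\{w,y,y\}-(Yw)_{-2}\,y_{-1}-\tfrac13(Y^2w)_{-3}.\tag{A.1}$$

By Section 3.1, $\phi(x_{-l}\{w,y\})=0$.

Commuting $w_r$ to the right through the bilinears gives

$$\begin{gathered}
w_rB_{51}=[w,e]_{r-5}\,e_{-1}\quad(r=2,3,4),\qquad w_5B_{51}=(5k+2h)w_{-1},\\
w_2B_{42}=(2k+h)w_{-4},\qquad w_3B_{42}=[w,e]_{-1}e_{-2},\\
w_4B_{42}=(4k+2h)w_{-2},\qquad w_5B_{42}=2h\,w_{-1}.
\end{gathered}\tag{A.2}$$

Write $C=e_{-3}\,\xi(e)$ with $\xi(x)=e'_{-2}[x,e']_{-1}$. Then

$$w_1\xi(x)=[w,e]_{-1}[x,e]_{-1}+k[w,x]_{-2},\quad w_2\xi(x)=(2k+h)[x,w]_{-1},\quad w_3\xi(x)=-2hk(w,x).$$

It follows that

$$\begin{aligned}
w_2C&=-e_{-2}\{[e',w],[e',e]\}+2k[w,e]_{-3}e_{-1}-\tfrac12h^2w_{-4},\\
w_3C&=(3k+2h)\,\xi(w)-2hk\,w_{-3},\\
w_4C&=h(2k-h)w_{-2},\qquad w_5C=-2h(2k+h)w_{-1}.
\end{aligned}\tag{A.3}$$

Multiply (A.2) and (A.3) by $w_{6-\Delta-r}$, sum $w$ over the basis and apply $\phi$. This gives the first three rows of Table 1.

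For $u=y_{-1}^2$ we have $w_1u=2k(w,y)y_{-1}+(Y^2w)_{-1}$, and $w_ru=0$ for $r\ge2$. Moreover

$$w_r\,x_{-2}^2u=4k\,\delta_{r,2}(w,x)\,x_{-2}u+2x_{-2}[w,x]_{r-2}\,u+(X^2w)_{r-4}\,u .\tag{A.4}$$

The same contraction of (A.4) gives the fourth row, as follows.

- For $r=2$, move the zero mode to the left, where $\phi$ annihilates it. The three terms give $4k\Phi$, $(4h+2\Omega)\Phi$ and $-\Omega\Phi$.
- For $r=3$, the middle term gives $2\gamma(2k\Omega-\Omega^2)$. By (A.1), the last term gives $-\Omega p+(\gamma-\frac13b_3)\Omega^2$.
- For $r=4$, only a symmetrized quadratic state remains, and it contributes zero.
- For $r=5$, only the last term remains, and it gives $\Omega^2-2k\Omega$.

The terms of highest degree in (A.2)–(A.4) give (3.8).

Finally, binomial expansion of the iterated commutators gives

$$\begin{aligned}
w_1y_{-1}^4&=4k(w,y)y_{-1}^3+6\{Y^2w,y,y\}+2(Y^3w)_{-2}\,y_{-1}+(Y^4w)_{-3},\\
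w_2y_{-1}^4&=-4\{Y^3w,y\}-(Y^4w)_{-2},\qquad w_3y_{-1}^4=(Y^4w)_{-1}.
\end{aligned}\tag{A.5}$$

Applying the Casimir operator to the invariant $p(y,y,y,y)$ shows that $6\,p(e,Y^2e,y,y)=4h\,p(y,y,y,y)$. With this identity, (A.5) gives (3.6).
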